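# Special Kähler manifolds are parabolic spheres: a proof by one developing map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Cortés proved that a simply connected special Kähler manifold $M$ has an essentially unique realisation as a parabolic affine hypersphere. We obtain this from a one-line computation: the special Kähler condition says that the connection $\nabla+g\otimes\partial_t$ on $M\times\mathbf R$ is flat. The sphere is the developing map restricted to $M\times\{0\}$, and it is unique because the developing map is. The same computation gives the converse. No potential is constructed, and the fundamental theorem of affine differential geometry is not used.

## 1. The theorem

Manifolds are smooth and connected, and metrics may be indefinite. Throughout, $M$ has dimension $n=2m\ge2$ and a fixed orientation. We write $\nu$ for the volume form of a metric $g$, and $X\psi$ for the derivative of a vector-valued function $\psi$ along $X$.

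A *special Kähler manifold* is a Kähler manifold $(M,g,J)$, with Kähler form $\omega=g(\cdot,J\cdot)$, together with a flat torsion-free connection $\nabla$ such that
$$\nabla\omega=0,\qquad d^\nabla J(X,Y):=(\nabla_XJ)Y-(\nabla_YJ)X=0 .$$

Let $\nabla$ be any torsion-free connection with $\nabla\nu=0$. A map $\psi:M\to\mathbf R^{n+1}$ is a *Blaschke immersion*, with induced connection $\nabla$, Blaschke metric $g$ and affine normal $\eta:M\to\mathbf R^{n+1}$, if
$$XY\psi=(\nabla_XY)\psi+g(X,Y)\,\eta,\qquad \det(\eta,X_1\psi,\dots,X_n\psi)=\nu(X_1,\dots,X_n).\tag{1}$$
Differentiating the second equation and using the first gives
$$\det(X\eta,X_1\psi,\dots,X_n\psi)=(\nabla_X\nu)(X_1,\dots,X_n)=0 .$$
So $X\eta$ is tangent to $\psi$, and $X\eta=-(SX)\psi$ defines the shape tensor $S$. The immersion is a *parabolic sphere* if $S=0$, that is, if $\eta$ is constant. An affine transformation is *equiaffine* if it preserves $\det$.

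The following are the main theorem of Baues and Cortés and its converse [BC1, Theorems 3.1 and 3.6].

**Theorem A.** *Let $(M,\nabla,g)$ be a simply connected special Kähler manifold. There is a Blaschke immersion $\varphi:M\to\mathbf R^{n+1}$ with induced connection $\nabla$ and Blaschke metric $g$. It is a parabolic sphere, and it is unique up to equiaffine transformations.*

**Theorem B.** *A parabolic sphere $(M,\nabla,g)$ is the Blaschke immersion of a special Kähler manifold if and only if it has an almost complex structure $J$ such that $g$ is Hermitian and $\omega=g(\cdot,J\cdot)$ is $\nabla$-parallel.*

## 2. Known proofs, and what is new

I know of three earlier routes to Theorem A.

1. **The fundamental theorem.** The original proof [BC1] identifies the $g$-conjugate of $\nabla$ with $J\nabla J^{-1}$ and checks that it is flat and torsion-free. It then invokes the fundamental theorem of affine differential geometry [DNV]. The same method is used in [C1], and for Hessian manifolds in [AC]. The proof of Theorem B in [BC1] also uses the Newlander–Nirenberg theorem.

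2. **The holomorphic prepotential.** Cortés [C2] writes $\varphi$ in terms of a prepotential, when one is given, and verifies the formula in coordinates. Uniqueness is taken from the fundamental theorem.

3. **The Hesse potential.** This is the simplest of the three. Hitchin observed that $g$ is locally the Hessian of a function $f$ ([F, Proposition 1.24], [H, Theorem 2]). One develops $(M,\nabla)$ by a map $x:M\to\mathbf R^n$, solves $dp_i=\sum_j g_{ij}\,dx^j$, and then solves $df=\sum_i p_i\,dx^i$. One checks the Monge–Ampère equation for $f$ and computes the Blaschke data of the graph $(x,f)$. See [BC2, §2] for the graph and [KV, §2.1] for the global potential. Uniqueness needs a further argument.

**What is new** is a proof, not a stronger statement. Route 3 begins by developing $M$. We develop $M\times\mathbf R$ instead, and that first step becomes the whole construction.

- The two further integrations, the potential and the graph computation disappear. Equations (1) hold by definition.
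- Existence and uniqueness are the two halves of one elementary lemma, which route 3 also needs.
- Theorem B follows from the same identity as Theorem A.

Beyond calculus, we use only two facts about a simply connected manifold: a flat vector bundle has a parallel frame, and a closed 1-form is exact.

The ingredients have classical sources. Regarded as a connection on the bundle $TM\oplus\mathbf R$, our $D$ is the Gauss–Weingarten system that underlies the fundamental theorem [NS]. For proper affine spheres, the analogous flat structure on the cone over $M$ is well known [L, BC2, HOP]. The cylinder used here is its parabolic counterpart. The identity $\nabla_Xg=\omega((\nabla_XJ)\cdot,\cdot)$ and the holomorphic coordinates in §5 appear in [F, H].

## 3. Existence

Let $N$ be a $k$-manifold with a connection $D$ and a volume form $\mu$. A *developing map* is a local diffeomorphism $\Phi:N\to\mathbf R^k$ that pulls back the standard connection to $D$ and $\det$ to $\mu$. The next lemma is standard.

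**Lemma 1.** *If $N$ is simply connected, $D$ is flat and torsion-free, and $D\mu=0$, then a developing map exists. It is unique up to equiaffine transformations.*

*Proof.* The requirement is that $(d\Phi^1,\dots,d\Phi^k)$ be a parallel coframe with wedge product $\mu$. Parallel coframes with product $\mu$ exist, and any two differ by a constant matrix in $\mathrm{SL}_k(\mathbf R)$. Parallel 1-forms are closed because $D$ is torsion-free. So they have primitives, unique up to constants. ∎

**The cylinder.** Let $g$ be a metric on $M$ and $\nabla$ a torsion-free connection with $\nabla\nu=0$. On $N=M\times\mathbf R$ put $\xi=\partial_t$, and extend vector fields and forms from $M$ independently of $t$. Let $D$ be the product connection plus the tensor $g\otimes\xi$, and let $\mu$ be the product volume form:
$$D_XY=\nabla_XY+g(X,Y)\,\xi,\qquad D_\xi X=0,\qquad D\xi=0,\qquad \mu=dt\wedge\nu.\tag{2}$$
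The product connection is torsion-free and preserves $\mu$. The same holds for $D$, because $g$ is symmetric and each endomorphism $g(X,\cdot)\,\xi$ is traceless.

**Proof of existence in Theorem A.** The form $\nu=\pm\omega^m/m!$ is parallel, so the cylinder is defined. Let $X,Y,Z$ belong to a local $\nabla$-parallel frame. These fields commute with each other and with $\xi$. Since $g(Y,Z)=\omega(JY,Z)$ and $\nabla\omega=0$,
$$\boxed{\,D_XD_YZ=\big(Xg(Y,Z)\big)\,\xi=\omega\big((\nabla_XJ)Y,Z\big)\,\xi .\,}\tag{3}$$
This is symmetric in $X$ and $Y$ because $d^\nabla J=0$. If any of $X,Y,Z$ is replaced by $\xi$, the left side vanishes. Hence $D$ is flat.

Let $\Phi:N\to\mathbf R^{n+1}$ be the developing map from Lemma 1, and put $\varphi=\Phi(\cdot,0)$. The vector $\eta=\xi\Phi$ is constant, since $D\xi=0$. Applying $d\Phi$ turns (2) into (1). Thus $\varphi$ is a parabolic sphere inducing $\nabla$ and $g$. ∎

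## 4. Uniqueness

Theorem A asserts uniqueness among all Blaschke immersions with the given data, not only parabolic ones. We therefore include a proof of the classical fact (a) below.

**Lemma 2.** *Let $\psi$ be a Blaschke immersion inducing $(\nabla,g)$, with affine normal $\eta$.*

*(a) If $\nabla$ is flat, then $\eta$ is constant.*

*(b) If $\eta$ is constant, then $\Psi(p,t)=\psi(p)+t\eta$ is a developing map of the cylinder (2).*

*Proof.* (a) For local parallel fields $X,Y,Z$, equation (1) gives $YZ\psi=g(Y,Z)\eta$. Since $X\eta$ and $Y\eta$ are tangent, the tangential part of $XYZ\psi=YXZ\psi$ is
$$g(Y,Z)\,X\eta=g(X,Z)\,Y\eta .$$
Given $X\neq0$ at a point, choose $Y$ independent of $X$. Then choose $Z$ with $g(X,Z)=0$ and $g(Y,Z)=1$ at that point. This gives $X\eta=0$.

(b) We have $X\Psi=X\psi$ and $\xi\Psi=\eta$, and all second derivatives of $\Psi$ involving $\xi$ vanish. So (1) says exactly that $UV\Psi=(D_UV)\Psi$ for all vector fields $U,V$ on $N$, and that $\Psi^*\det=\mu$. The last equality also makes $\Psi$ a local diffeomorphism. ∎

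**Proof of uniqueness in Theorem A.** By Lemma 2, every Blaschke immersion inducing $(\nabla,g)$ is the restriction to $M\times\{0\}$ of a developing map of $(N,D,\mu)$. By Lemma 1, any two such maps differ by an equiaffine transformation. ∎

## 5. The converse

**Proof of Theorem B.** The condition is necessary by the definition of a special Kähler manifold.

Conversely, let a parabolic sphere carry such a $J$. By Lemma 2(b), $D$ is flat. By (2), the curvature tensors satisfy $R^D(X,Y)Z\equiv R^\nabla(X,Y)Z$ modulo $\xi$, so $\nabla$ is flat. The derivation of (3) used only flatness of $\nabla$, the relation $g=\omega(J\cdot,\cdot)$ and $\nabla\omega=0$, so (3) holds here. Its left side is symmetric in $X$ and $Y$, and $\omega$ is nondegenerate. Hence $d^\nabla J=0$. Also $d\omega=0$, since $\omega$ is parallel for a torsion-free connection.

It remains to find holomorphic charts, which we do as in [H]. In local $\nabla$-affine coordinates $x^1,\dots,x^n$,
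$$d(dx^j\circ J)=dx^j\circ d^\nabla J=0 .$$
So locally $dx^j-i\,dx^j\circ J=dz^j$ for complex functions $z^j$. These forms span the $(1,0)$-forms. At any point, $m$ of them are therefore a basis of the $(1,0)$-forms, and the corresponding $z^j$ form a $J$-holomorphic chart near that point. Thus $J$ is integrable and $(M,\nabla,g)$ is special Kähler. ∎

**Remark.** Simple connectivity entered only through Lemma 1. For any special Kähler manifold, the proof shows that $\Phi\mapsto\Phi(\cdot,0)$ is a bijection from developing maps of the cylinder to Blaschke immersions inducing $(\nabla,g)$. So such an immersion exists exactly when the affine holonomy of $(M\times\mathbf R,D)$ is trivial.
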